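\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{{\rm E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\Risk}{\operatorname{Risk}}
\newcommand{\gd}{g_{\rm dyn}}
\newcommand{\gs}{g_{\rm stat}}

\title{\textsc{The Dynamic, the Static, and the Feasible\\ \large the exact minimax forecast error in general dynamic factor models}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well $n$ time series following a General Dynamic Factor Model can be forecast from $T$ observations when the model has to be learned. The factor space may be infinite-dimensional, the shocks non-Gaussian, and the idiosyncratic components serially and cross-sectionally correlated; $n$ may be any power of $T$. Up to $o(1)$, the minimax mean squared error is that of a Kalman filter in a panel where each static eigenvalue $\lambda$ of the common component is replaced with $\lambda^2/(\lambda+\gamma)$, $\gamma=n/T$. A three-step regression attains it with no knowledge of the model. In Gaussian panels with finitely many lags and $n$ proportional to $T$, the best forecast based on static principal components obeys the same formula with $(\lambda^2-\gamma)_+/(\lambda+\gamma)$. The gap can be almost the whole variance of the common component, even when the static model holds. It vanishes under exchangeable loadings.
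\end{abstract}

\noindent\textit{JEL Classification System:} C32, C38, C53, C55.

\section{Introduction: leading indicators and the purpose of factor models}

Forecasting from many series at once is older than the models designed for it. Mitchell and Burns (1938) screened several hundred series for those that turn ahead of the business cycle. Factor models later gave the exercise two statistical forms. In the static approximate model of Chamberlain and Rothschild (1983), the panel is summarized by a few principal components, which then serve as predictors (Stock and Watson, 2002). In the General Dynamic Factor Model (GDFM) of Forni, Hallin, Lippi, and Reichlin (2000, 2005), each series responds to a few common shocks with its own leads and lags.

Which approach forecasts better, and by how much? The evidence of Forni et al.\ (2018) favors the dynamic one. Gersing et al.\ (2023) identified the \emph{weak common component}, which is driven by the common shocks but is not statically pervasive. Barigozzi and Hallin (2024, Proposition~2) deduced that the GDFM predictor dominates the static one. Their predictor, however, is a projection on the infinite past of unobserved components, under a known distribution. It does not tell us how much of the advantage is available to someone who has an $n\times T$ panel and nothing else.

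We answer that question exactly. Let $\gamma=n/T$, and scale the data so that the idiosyncratic dynamic eigenvalues are at most one. Three forecasting problems turn out to have the same solution, up to a transformation of the eigenvalues $\lambda$ of the covariance matrix of the common component:
\begin{equation}\label{three}
\underbrace{\lambda}_{\text{known loadings}}\ \ \ge\ \
\underbrace{\gd(\lambda):=\frac{\lambda^2}{\lambda+\gamma}}_{\text{best feasible forecast}}\ \ \ge\ \
\underbrace{\gs(\lambda):=\frac{(\lambda^2-\gamma)_+}{\lambda+\gamma}}_{\text{static principal components}} .
\end{equation}
The middle term is our main result. It consists of a lower bound for all measurable forecasts and a computable forecast that attains it.

Earlier work on forecasting with weak factors gives conditions and rates for reaching an oracle in static models: see De Mol et al.\ (2008), Giglio et al.\ (2023), and Boot and Keijsers (2025). Giglio et al.\ also show that principal components and partial least squares miss the oracle when a factor's strength is of order $n/T$. Gersing et al.\ (2023) and Gersing (2024) estimate the weak common component consistently. Our concern is the best attainable error, which in general stays above the oracle's. We know of no previous result of this kind for the GDFM.

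Section~\ref{sec:model} presents the model, and Section~\ref{sec:main} the optimal forecast and the minimax theorem. Section~\ref{sec:static} deals with static principal components. Section~\ref{sec:weak} draws the consequences for weak and undetected factors, and Section~\ref{sec:exch} for exchangeable panels. Section~\ref{sec:conc} concludes. The two theorems are proved in the Appendix.

\section{The Dynamic: Forni, Hallin, Lippi, and Reichlin, and Kalman}\label{sec:model}

We observe $X_1,\ldots,X_T\in\mathbb R^n$, where
\begin{equation}\label{model}
X_t=\chi_t+\xi_t,\qquad \chi_t=\sum_{k\ge0}B_ku_{t-k},\qquad \xi_t=\sum_{k\ge0}\Psi_k\eta_{t-k}.
\end{equation}
The number $q$ of common shocks, the horizon $h\ge1$, and the constants $a,\rho\in(0,1)$ and $C_0\ge3$ are fixed. Everything else may depend on $T$, which tends to infinity. Write $|\cdot|$, $\|\cdot\|$, and $\|\cdot\|_F$ for the Euclidean, operator, and Frobenius norms. Put $B(\theta)=\sum_kB_ke^{-ik\theta}$ and define $\Psi(\theta)$ likewise. We assume that
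\begin{enumerate}
\item[(a)] $T^a\le n\le T^{1/a}$;
\item[(b)] the vectors $(u_t,\eta_t)\in\mathbb R^q\times\mathbb R^n$ are i.i.d., and their entries are independent, with mean zero, variance one, and fourth moments at most $C_0$;
\item[(c)] $\|B_k\|_F\le C_0\sqrt n\,\rho^k$ and $\|\Psi_k\|\le C_0\rho^k$;
\item[(d)] for all $\theta$, $\|\Psi(\theta)\|\le1$ and $B(\theta)^*B(\theta)\ge T^a(1+\gamma)I_q$.
\end{enumerate}
Conditions of the type (b) and (c) are customary in GDFM estimation (Forni et al., 2017). The first half of (d) fixes the unit of measurement. The second half holds, for some $a$, when the dynamic eigenvalues diverge linearly. If $n$ and $T$ are proportional, it also holds when they diverge as any power of $n$. We assume neither rational filters nor fundamentalness. No static eigengap is required, and no knowledge of $q$.

Let $f_t=(u_t',u_{t-1}',\ldots)'$ and $B=(B_0,B_1,\ldots)$, so that $\chi_t=Bf_t$. The \emph{Gram operator} $G=B'B$ acts on $\ell^2(\mathbb N_0;\mathbb R^q)$. Its nonzero eigenvalues are those of $\Var(\chi_t)=BB'$, that is, the static eigenvalues. Let $S(x_0,x_1,\ldots)=(0,x_0,x_1,\ldots)$ be the shift.

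\begin{definition}{\rm For $0\le H\le G$, put $J(H)=\sum_{l\ge0}S^lHS'^l$ and
\begin{equation}\label{V}
V(H)=\frac1n\sum_{k<h}\|B_k\|_F^2+\frac1n\tr\Big[G\,S^h\big(I+J(H)\big)^{-1}S'^h\Big].
\end{equation}}
\end{definition}

Formula \eqref{V} is a Kalman filter error. Suppose that the shocks are Gaussian and that we observe the \emph{surrogate panel}
\begin{equation}\label{sur}
Y_t=H^{1/2}f_t+e_t,\qquad t\le0,
\end{equation}
where $e_t$ is independent standard Gaussian white noise. Then $J(H)$ is the information on $f_0$, and $V(H)$ is the smallest average squared error for predicting $\chi_h$. In particular, $V$ is decreasing, and $V(G)$ is the error with known loadings and spherical Gaussian noise. Functions of $G$ are defined spectrally: the eigenvectors are kept and the eigenvalues transformed. By \eqref{three},
\[
V(G)\le V(\gd(G))\le V(\gs(G)).
\]

\section{The Feasible: leads, lags, and the minimax error}\label{sec:main}

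\subsection{A forecast in three steps}

Put $\ell=\lceil\log T\rceil$, $m=\ell^2$, $L=\ell^4$, $K=2\ell^5$, and $T_1=\lfloor T/\ell\rfloor$. These values are convenient for the proofs and are not meant as finite-sample advice. Define
\[
I_2=\{T_1+K+m,\ldots,T-T_1-K\},\qquad I_3=\{T-T_1+L+m,\ldots,T-h\}.
\]
\begin{enumerate}
\item[(I)] \emph{Principal components.} Let $Q_1$ contain the $\ell^3$ leading orthonormal eigenvectors of $\sum_{t\le T_1}X_tX_t'$, and put $Z_t=Q_1'X_t$.
\item[(II)] \emph{Lead--lag weights.} Let $Q$ be an orthonormal basis of the space spanned by the columns of the matrices $\sum_{t\in I_2}X_tZ_{t-j}'$, $|j|\le K$.
\item[(III)] \emph{Regression.} Put $R_t=(X_t'Q,\ldots,X_{t-L+1}'Q)'$, and let $\widehat\beta$ minimize
\[
|I_3|^{-1}\sum_{t\in I_3}|X_{t+h}-\beta R_t|^2+\ell^{-1}\|\beta\|_F^2 .
\]
The forecast is $\widehat\chi=\clip(\widehat\beta R_T)$, where $\clip$ is the projection on the ball of radius $\ell\sqrt n$.
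\end{enumerate}
Leads are used only in the interior of the sample, so there is no end-of-sample difficulty. The forecaster need not know the unit fixed in (d). Rescaling the data multiplies the penalty and the radius by constants, which affects no step of the proof.

The architecture is that of the three-pass regression filter of Kelly and Pruitt (2015), with leads and lags of principal components as proxies. Gersing (2024) regresses the panel on lagged principal components to estimate $\chi_t$, and Gao and Tsay (2023) use lags in supervised dimension reduction.

\subsection{Optimality}

For a forecast $\widetilde\chi$ based on $X_1,\ldots,X_T$, let $\Risk(\widetilde\chi)=n^{-1}\E|\widetilde\chi-\chi_{T+h}|^2$. Let $\mathcal P(G)$ be the class of all panels satisfying (a)--(d) with Gram operator $G$. Their loadings are the $OB$, where $O$ is an $n\times n$ orthogonal matrix. They share the static and dynamic eigenvalues of their common components, and their idiosyncratic components are arbitrary subject to (b)--(d).

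\begin{theorem}\label{T1}
Uniformly over all panels satisfying {\rm(a)--(d)}, the following hold.
\begin{enumerate}
\item[(i)] $\Risk(\widehat\chi)\le V(\gd(G))+o(1)$.
\item[(ii)] Let the infimum range over all measurable forecasts, including those that depend on $G$. Then
\[
\inf_{\widetilde\chi}\ \sup_{\mathcal P(G)}\ \Risk(\widetilde\chi)=V(\gd(G))+o(1).
\]
The lower bound already holds for Gaussian shocks and i.i.d.\ $N(0,I_n)$ idiosyncratic components, on average over a Haar-distributed $O$.
\item[(iii)] $n^{-1}\E|\widehat\chi-X_{T+h}|^2=\Risk(\widehat\chi)+n^{-1}\E|\xi_T|^2+o(1)$. For the target $X_{T+h}$, the minimax error over $\mathcal P(G)$ is $1+V(\gd(G))+o(1)$, and $\widehat\chi$ attains it.
\end{enumerate}
\end{theorem}

The origin of $\gd$ is easy to describe. A loading vector with squared length $\lambda$ is estimated with an error of squared length $\gamma$. Averaging the cross-section with the estimated weights yields a signal of variance $\lambda^2$ and a noise of variance $\lambda+\gamma$. The same ratio is classical in discriminant analysis with estimated means (Raudys and Young, 2004). Theorem~\ref{T1} shows that it governs the whole dynamic problem. This is so although the shocks are latent, the eigenvalues of $G$ may spread over all scales from $0$ to $n$, and the noise has unknown dependence.

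Call a forecast \emph{equivariant} if $\widetilde\chi(OX)=O\widetilde\chi(X)$ for all orthogonal $O$. Ridge regression is equivariant, as are regressions on static or dynamic principal components of the unstandardized panel. Under spherical Gaussian noise the risk of such a forecast does not depend on $O$. The lower bound then applies to it at \emph{every} $B$.

When $n=o(T/\log^2T)$, we have $V(\gd(G))=V(G)+o(1)$, by $\gd(G)\ge G-\gamma I$ and Lemma~\ref{L1} below. Learning the model then costs nothing. When $n$ is of order $T$ or larger, the cost can be of first order, however strong the dynamic factors are (Section~\ref{sec:weak}).

\section{The Static: Stock and Watson, and Onatski}\label{sec:static}

We assess the static approach in a setting favorable to it. Suppose that $B_k=0$ for $k\ge m_0$, with $m_0$ fixed, so that the factor space is finite-dimensional. Suppose also that the shocks are Gaussian, that the $\xi_t$ are i.i.d.\ $N(0,I_n)$, and that $\gamma$ converges to a positive finite limit.

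Let $T_0\le T-2L$ with $T_0/T\to1$, and let $Q_0$ contain the $k_0$ leading eigenvectors of $\sum_{t\le T_0}X_tX_t'$.

\begin{definition}{\rm A \emph{static forecast} is any measurable function of $X_1,\ldots,X_{T_0}$ and of the principal components $Q_0'X_t$, $T_0<t\le T$. The function may depend on the true $B$.}
\end{definition}

Any number of lags and any nonlinear processing are thus allowed. The only restriction is that the most recent observations enter through their principal components, with eigenvectors computed at date $T_0$.

\begin{theorem}\label{T2}
In this setting, under {\rm(a)--(c)} and for $qm_0\le k_0=o(T)$, the smallest risk of a static forecast is $V(\gs(G))+o(1)$. The lower bound remains valid for $k_0<qm_0$.
\end{theorem}

The ratio $\gs(\lambda)/\lambda$ is the limiting squared cosine between sample and population eigenvectors found by Paul (2007) and Onatski (2012); see also Benaych-Georges and Nadakuditi (2012). We need their result in a form that keeps an $o(1)$ \emph{absolute} error when bounded and diverging eigenvalues coexist, and we prove it in the Appendix.

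If (d) also holds, Theorems~\ref{T1} and~\ref{T2} give a feasible version of the superiority of the GDFM. At every $B$, the forecast $\widehat\chi$ is asymptotically at least as good as every static forecast, even one tuned with the true loadings. It gains at least $V(\gs(G))-V(\gd(G))-o(1)$.

\section{The Weak: undetected factors can be exploited}\label{sec:weak}

Take $q=h=1$, a fixed $r\ge1$, orthonormal vectors $v_0,\ldots,v_r\in\mathbb R^n$, and $0<\lambda=o(n)$. Consider
\begin{equation}\label{ex}
X_t=\sqrt n\,v_r\,u_{t-r}+\sqrt\lambda\sum_{k<r}v_k\,u_{t-k}+\xi_t .
\end{equation}
The dynamic eigenvalue is $n+r\lambda$ at all frequencies. For bounded $\lambda$, \eqref{ex} is also a static approximate model with one strong factor. The middle term is then its weak common component, and it acts as a diffuse leading indicator.

Here $G={\rm diag}(\lambda,\ldots,\lambda,n)$, and $J(g(G))$ is diagonal for each function $g$ in \eqref{three}. Hence
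\[
V(g(G))=\frac1{1+r\,g(\lambda)}+o(1).
\]
The common component has average variance $1+o(1)$. For $n=T$, $\lambda=1$, and Gaussian shocks and noise, the limiting errors are as follows.
\begin{center}
\begin{tabular}{cccc}
past of $\chi_t$ known & loadings known & best feasible & best static\\ \hline
$0$ & $1/(1+r)$ & $2/(2+r)$ & $1$
\end{tabular}
\end{center}
The first entry is the error of the predictor of Barigozzi and Hallin, and no feasible forecast approaches it uniformly over $\mathcal P(G)$. Static forecasts do no better than the unconditional mean. For large $r$, the forecast $\widehat\chi$ explains nearly everything.

The weak factors in this example are not above the threshold $\sqrt\gamma$, so they produce no outlying sample eigenvalue. Ignoring them is nonetheless costly. Step (II) finds them through their correlation with the \emph{future} of the strong factor, and this involves no threshold.

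When $\gamma\to\infty$ and $\lambda=c\sqrt\gamma$, the minimax error in \eqref{ex} tends to $1/(1+rc^2)$. The critical strength of a leading indicator is therefore $\sqrt{n/T}$. Below that order it is useless in the minimax sense, however valuable it would be with known loadings.

\section{Exchangeability: the dynamic gain disappears}\label{sec:exch}

Barigozzi and Hallin also advocate cross-sectional exchangeability. Let us impose it on the rows $b_i=(b_{i0},b_{i1},\ldots)$ of $B$. By de Finetti's theorem we may, after conditioning, take them i.i.d.\ with a law that does not depend on $n$. Suppose that $|b_{ik}|\le C_0\rho^k$, and put $\Gamma=\E[b_1'b_1]$. Almost surely, $G/n\to\Gamma$ in trace norm, and the $b_i'$ span the closure of the range of $\Gamma$.

Let $H$ be any of $G$, $\gd(G)$, and $\gs(G)$. Then $G-(1+\gamma)I\le H\le G$, so $H/n\to\Gamma$ in operator norm. Let $\mathcal K$ be the closed span of the ranges of $S^l\Gamma$, $l\ge0$. If $x\perp\mathcal K$, then $J(H)x=0$. If $x=\sum_lS^l\Gamma y_l$ is a finite sum, then
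\[
x'(I+J(H))^{-1}x=\min_{(z_l)}\Big\{\Big|x-\sum_lS^lH^{1/2}z_l\Big|^2+\sum_l|z_l|^2\Big\}\to0,
\]
as the choice $z_l=H^{1/2}y_l/n$ shows. Thus $(I+J(H))^{-1}$ converges strongly to the projection on $\mathcal K^\perp$. Now $\{x'f_T:x\in\mathcal K\}$ is the space spanned by all $\chi_{it}$, $i\in\mathbb N$, $t\le T$. Passing to the limit in \eqref{V} gives the following.

\begin{prop}\label{P1}
Under {\rm(a)} and i.i.d.\ loadings as above, $V(G)$, $V(\gd(G))$, and $V(\gs(G))$ converge almost surely to the same limit. This limit is the average error of the best linear predictor of $\chi_{i,T+h}$ based on the entire past of all common components.
\end{prop}

Exchangeability, together with (a)--(d), thus makes the error of the population GDFM predictor attainable. In the setting of Theorem~\ref{T2}, static forecasts attain it too. A first-order gain of the dynamic approach requires loadings that are not drawn from one fixed law.

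\section{Conclusions}\label{sec:conc}

\begin{enumerate}
\item[(i)] The minimax forecast error in the GDFM is $V(\gd(G))+o(1)$. One adaptive forecast attains it for all polynomial relations between $n$ and $T$.
\item[(ii)] In the setting of Theorem~\ref{T2}, static principal components achieve $V(\gs(G))+o(1)$ and no better. The loss can be of first order even when the static model is correct.
\item[(iii)] Weak factors that lead the strong ones can be exploited below the detection threshold of principal components. Their critical strength is $\sqrt{n/T}$.
\item[(iv)] Under exchangeable loadings, the three errors coincide in the limit.
\end{enumerate}

Theorem~\ref{T1} is a minimax statement, and its least favorable panels have white noise and diffuse loadings. It does not measure what can be gained from sparse loadings, as in Giglio et al.\ (2023), or from predictable idiosyncratic components. Nor does it cover dynamic factors weaker than (d) allows. Theorem~\ref{T2} is not proved for eigenvectors recomputed at date $T$.

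\appendix
\section{Appendix: Proofs of Theorems 1 and 2}

We argue along an arbitrary sequence of admissible panels, which yields uniformity. A quantity is \emph{negligible} if it is $O(T^{-\alpha})$ for every $\alpha$. It is \emph{small} if it is $O_P(T^{-\alpha})$ for some $\alpha>0$. Powers of $\ell$ affect neither notion. The letter $C$ denotes constants depending only on $a,\rho,C_0,q,h$.

By (b), every linear combination $y$ of the innovations satisfies $\E y^4\le C(\Var y)^2$. Hence, if $y_t$ and $z_t$ are time-invariant linear combinations of the innovations in a moving window of $M$ dates,
\begin{equation}\label{mom}
\Var\Big(N^{-1}\sum_{t=1}^Ny_tz_t\Big)\le CM\Var(y_t)\Var(z_t)/N .
\end{equation}

\subsection{Truncation and four lemmas}

A superscript $\circ$ indicates that the lags $k\ge m$ have been deleted in \eqref{model}. Since $\rho^m$ is negligible, so are $\E|X_t-X_t^\circ|^2$ and the trace norm of $G-G^\circ$. The spectral density of $\xi^\circ$, normalized as $\Psi^\circ\Psi^{\circ*}$, is at most $\bar sI$, with $\bar s\ge1$ and $\bar s-1$ negligible.

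The benchmarks also change negligibly. Indeed, $\gd(G)=B'\Phi B$ with $\Phi=BB'(BB'+\gamma I)^{-1}$. So $J(\gd(G))=\mathcal B'(I\otimes\Phi)\mathcal B$, where $\mathcal Bx=(BS'^lx)_{l\ge0}$. Both $\|\mathcal B-\mathcal B^\circ\|\le\sum_{k\ge m}\|B_k\|$ and $\|\Phi-\Phi^\circ\|\le\|BB'-B^\circ B^{\circ\prime}\|/\gamma$ are negligible, while $\|\mathcal B\|\le C\sqrt n$. The claim follows for $V(\gd(G))$, and for $V(G)$ on taking $\Phi=I$.

From now on, $B$, $G$, $f_t$, and $V$ refer to the truncated loadings. Thus $B$ is $n\times d$, with $d=qm$ and $\tr G\le Cn$. Let $U$ be an orthonormal basis of the range of $B$.

In the Gaussian surrogate \eqref{sur}, with any $d\times d$ matrix $H\ge0$, define
\[
\Sigma_L^+(H)=\Cov(f_h\mid Y_t,\,-L<t\le0),\qquad
\Sigma_L^-(H)=\Cov(f_h\mid Y_t,\,t\le0;\ u_s,\,s\le-L),
\]
and put $V_L^\pm(H)=n^{-1}\tr[G\Sigma_L^\pm(H)]$. Then $V_L^-\le V\le V_L^+\le C$. As $L$ grows, $\Sigma^+_L$ decreases and $\Sigma^-_L$ increases. Lemmas~\ref{L1} and~\ref{L2} remain valid if $m$ is replaced by any smaller integer.

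\begin{lemma}\label{L1}
If $H_1\ge(1-\varepsilon)H_2-\delta I$ with $\varepsilon,\delta\ge0$ and $\varepsilon+m\delta<1$, then $V(H_1)\le V(H_2)/(1-\varepsilon-m\delta)$. The same holds for $V_L^\pm$.
\end{lemma}
\begin{proof}
In each case, the posterior precision of the unknown shocks is $I+J_*(H)$, where $J_*(H)$ is a compression of a sum of shifted copies of $H$. Each shock enters $f_t$ at $m$ dates, so $J_*(I_d)\le mI$. Therefore $I+J_*(H_1)\ge(1-\varepsilon-m\delta)(I+J_*(H_2))$. Now invert.
\end{proof}

\begin{lemma}\label{L2}
If $H\ge0$ and $G-(1+\gamma)I\le H\le G$, then $V_L^+(H)-V_L^-(H)=o(1)$.
\end{lemma}
\begin{proof}
Let $\mathcal U=(u_s)_{s\le0}$, and let $\mathcal I$ denote mutual information. Put $\Omega_t^\pm=I+H^{1/2}\Sigma_t^\pm H^{1/2}$. These are the covariances of $Y_{t+h}$ given $Y_1,\ldots,Y_t$, without and with $\mathcal U$. By the chain rule,
\[
\sum_{t=1}^L\log\frac{\det\Omega_t^+}{\det\Omega_t^-}
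=2\sum_{t=1}^L\mathcal I(Y_{t+h};\mathcal U\mid Y_1,\ldots,Y_t)
\le2h\,\mathcal I(Y_1,\ldots,Y_{L+h};\mathcal U).
\]
Conditioning on $(u_s)_{s>0}$, which is independent of $\mathcal U$, can only increase the last term. At most $d$ coordinates of $\mathcal U$ are involved, so the right-hand side is at most $hd\log(1+m\|H\|)=O(\ell^3)$.

Hence some $t\le L$ has a log-ratio of order $O(1/\ell)$. Since $\Omega_t^+\ge\Omega_t^-$, this gives $\Omega_t^+\le(1+C/\ell)\Omega_t^-$. Consequently
\[
\tr[H(\Sigma_t^+-\Sigma_t^-)]\le C(d+\tr H)/\ell=o(n).
\]
Replacing $H$ by $G$ on the left adds at most $(1+\gamma)d=o(n)$. Monotonicity in $t$ completes the proof.
\end{proof}

Write $g_c(\lambda)=\lambda^2/(\lambda+c)$, so that $\gd=g_\gamma$.

\begin{lemma}\label{L3}
Let $\Delta$ be $n\times d$ with $\|U'\Delta\|\le\delta$. Let $P$ be the projection on the range of $B+\Delta$, let $H=B'PB$, and let $c>0$.
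\begin{enumerate}
\item[(i)] If $\Delta'\Delta\le cI$, then $H\ge(1-\delta)g_c(G)-\delta I$.
\item[(ii)] If $\Delta'\Delta\ge cI$, then $H\le(1+\delta)g_c(G)+\delta I$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $x'(G-H)x=\min_w|B(x-w)-\Delta w|^2$. In absolute value, the cross term is at most
\[
2\delta|B(x-w)||w|\le\delta c^{-1/2}\big(|B(x-w)|^2+c|w|^2\big).
\]
Also $\min_w\{|B(x-w)|^2+c|w|^2\}=x'D_cx$, where $D_c=cG(G+cI)^{-1}=G-g_c(G)$. Thus $G-H\le(1+\delta c^{-1/2})D_c$ in case (i). In case (ii), $G-H\ge(1-\delta c^{-1/2})D_c$, which is trivial if the factor is negative. Finally, $c^{-1/2}D_c\le g_c(G)^{1/2}\le g_c(G)+I$.
\end{proof}

\begin{lemma}\label{L4}
Let $\mathcal X=OM+\mathcal E$ be $p\times L$, with $p\ge2L$. Here $M$ is fixed, $O$ is Haar on the orthogonal group, and $\mathcal E$ is independent with i.i.d.\ $N(0,1)$ entries. The law of $\mathcal X$ depends only on $\Omega=M'M$. Its Fisher information in a symmetric direction $\dot\Omega$ is at most $\|\dot\Omega\|_F^2/(p-L)$.
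\end{lemma}
\begin{proof}
The likelihood ratio with respect to $\Omega=0$ is $e^{-\tr\Omega/2}\,{}_0F_1(p/2;\Omega\mathcal X'\mathcal X/4)$ (Muirhead, 1982, Sections 7.4 and 10.3). It is entire in $\Omega$, and ${}_0F_1(p/2;A/4)=1+\tr A/(2p)+\cdots$. So the score is a function of the noncentral Wishart matrix $\mathcal X'\mathcal X$ and is linear in the direction.

Take first a direction $A\ge0$. Under $\Omega+tA$, $t\ge0$, the matrix $\mathcal X'\mathcal X$ is distributed as a sum $W_1+W_2$ of independent Wishart matrices. The first has $L$ degrees of freedom and noncentrality $\Omega$. The second has $p-L$ degrees of freedom and noncentrality $tA$. The score of the sum at $t=0$ is thus a conditional expectation of the score of $W_2$, which is
\[
\frac{\tr(AW_2)}{2(p-L)}-\frac{\tr A}2 .
\]
The variance of the latter is $\|A\|_F^2/(2(p-L))$. For general $\dot\Omega$, split it into its positive and negative parts and use the triangle inequality.
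\end{proof}

\subsection{Proof of Theorem 1(i)}

The proof has five steps.

(1) \emph{The principal components retain the dynamic factors.} Write $(X_1,\ldots,X_{T_1})=BF+\mathcal E$, with $F=(f_1,\ldots,f_{T_1})$. By Lata\l a (2005), an $n\times T_1$ matrix with independent centered entries and fourth moments at most $C_0$ has expected norm at most $C(\sqrt n+\sqrt{T_1})$. Applying this at each lag of $\xi$ and using (c) gives $\|\mathcal E\|=O_P(\sqrt n+\sqrt{T_1})$. By \eqref{mom}, $\|FF'/T_1-I\|$ is small.

Let $P_1=Q_1Q_1'$. Since $BF$ has rank at most $d\le\ell^3$, Weyl's inequality gives $\|(I-P_1)(BF+\mathcal E)\|\le\|\mathcal E\|$. Hence $\|(I-P_1)BF\|\le2\|\mathcal E\|$, and
\[
\|(I-P_1)B\|^2=O_P(\ell(1+\gamma)).
\]
For a unit vector $v\in\mathbb C^q$ we have $B(\theta)v=Bx$ with $|x|^2=m$. By (d), with probability tending to one,
\begin{equation}\label{tau}
B(\theta)^*P_1B(\theta)\ge\tau I_q\quad\text{for all }\theta,\qquad\tau:=T^a/2 .
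\end{equation}
In (2) and (3) we condition on a $Q_1$ satisfying \eqref{tau}. The truncated variables used there involve only innovations after $T_1$, so they are unaffected by this conditioning.

(2) \emph{A two-sided filter of $Z_t$ recovers $f_t$.} Let $\nu=\ell^5$. Consider the auxiliary observations $Q_1'Bf_t+\sigma_*e_t$ at $\nu$ consecutive dates, where $e_t$ is independent unit white noise and $\sigma_*^2=\tau m/\nu$. They involve the shocks at $\nu+m-1$ dates, through a block Toeplitz matrix $\mathcal D$.

For $\nu-m+1$ of these dates, the whole impulse response falls within the window. If $x$ is supported on them, Parseval's identity and \eqref{tau} give $|\mathcal Dx|^2\ge\tau|x|^2$. So at most $2mq$ eigenvalues of $\mathcal D'\mathcal D$ lie below $\tau$. The total squared error of the best linear estimate of the shocks is therefore
\[
\tr(I+\mathcal D'\mathcal D/\sigma_*^2)^{-1}\le2mq+\nu q\sigma_*^2/\tau=3mq .
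\]
At some date in the window, the error is then at most $3mq/\nu$. This error is the sum of a part due to the shocks and of $\sigma_*^2$ times the sum of the squared filter coefficients.

Shift this filter to each of the $m$ dates in $f_t$ and apply it to $Z^\circ$. We obtain $d\times\ell^3$ matrices $A_j$, $|j|\le K$, with $\sum_j\|A_j\|_F^2\le3mq/\tau$ and
\begin{equation}\label{proxy}
\sum_jA_jZ^\circ_{t-j}=f_t+r_t+w_t,\qquad \E|r_t|^2\le\frac{3m^2q}{\nu}=\frac{3q}\ell,\qquad \E|w_t|^2\le\frac{Cm}\tau .
\end{equation}
Here $r_t$ is linear in $u$, and $w_t$ is linear in $\eta$.

(3) \emph{The range of $Q$ contains a noisy copy of $B$.} Put $N=|I_2|$, so that $N/T\to1$. The columns of $N^{-1}\sum_{t\in I_2}X_t(\sum_jA_jZ_{t-j})'$ lie in the range of $Q$. Up to a negligible term, this matrix is $B\widehat A+\Xi_1+\Xi_2$, where, with sums over $I_2$,
\[
\widehat A=\frac1N\sum f_t(f_t+r_t+w_t)',\qquad
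\Xi_1=\frac1N\sum\xi^\circ_t(f_t+r_t)',\qquad
\Xi_2=\frac1N\sum\xi^\circ_tw_t' .
\]
By \eqref{mom} and \eqref{proxy}, both $\widehat A$ and $N^{-1}\sum(f_t+r_t)(f_t+r_t)'$ are $I+o_P(1)$ in operator norm.

Consider $\Xi_1$ conditionally on $u$. For deterministic scalars $c_t$, we have $\Var(\sum c_t\xi_t^\circ)\le\bar s(\sum c_t^2)I_n$. Taking traces gives $\E[\Xi_1'\Xi_1\mid u]\le(1+o_P(1))\gamma I$. The same bound shows that the $i$th column of $\Xi_1$ is $M_i\eta$, where $\eta$ stacks the idiosyncratic innovations, $M_i$ has $n$ rows, and $\max_i\|M_i\|^2=O_P(1/T)$. The entries of $\Xi_1'\Xi_1$ are quadratic forms in $\eta$, with conditional variances at most $C\|M_i'M_j\|_F^2=O_P(n/T^2)=O_P(\gamma^2/n)$. Since $d^2=o(n)$,
\[
\|\Xi_1\|^2\le(1+o_P(1))\gamma,\qquad\|U'\Xi_1\|_F^2=O_P(d^2/T).
\]

For $\Xi_2$, the bound $\Var(\xi^\circ_t)\le\bar sI$ and the Cauchy--Schwarz inequality give $\|\E\Xi_2\|_F^2\le\bar s\,\E|w_t|^2\le Cm/\tau$. By \eqref{mom},
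\[
\E\|\Xi_2-\E\Xi_2\|_F^2\le C\gamma Km/\tau,\qquad\E\|U'(\Xi_2-\E\Xi_2)\|_F^2\le CdKm/(T\tau).
\]

Multiply on the right by $\widehat A^{-1}$. The range of $Q$ contains that of a matrix $B+\Delta$ with
\[
\|\Delta\|^2\le c:=(1+\varepsilon)\gamma+\delta,\qquad\|U'\Delta\|\le\delta,
\]
where $\varepsilon=o_P(1)$ and $\delta$ is small. Since $\partial g_c/\partial c\ge-1$, we have $g_c\ge\gd/(1+\varepsilon)-\delta$. Put $H=B'QQ'B$. Lemma~\ref{L3}(i) gives $H\ge(1-o_P(1))\gd(G)-2\delta I$. As $m\delta=o_P(1)$, Lemmas~\ref{L1} and~\ref{L2} yield
\begin{equation}\label{HV}
V_L^+(H)\le V(\gd(G))+o_P(1).
\end{equation}

(4) \emph{The population regression.} Condition now on $Q$. The truncated variables $R_t^\circ$ and $X^\circ_{t+h}$, for $t\in I_3\cup\{T\}$, involve only innovations after $T-T_1$, and $Q$ is independent of those. The dimension $p$ of $R_t$ is at most a power of $\ell$.

Let $\beta_\chi$ and $\beta_\xi$ be the population ridge coefficients of $\chi^\circ_{t+h}$ and $\xi^\circ_{t+h}$ on $R_t^\circ$, with penalty $1/\ell$. Put $y=(\beta_\chi+\beta_\xi)R_T^\circ$. The projection of $\xi^\circ_{T+h}$ on a space spanned by $p$ random variables has total variance at most $\bar sp$. Hence $\E|\beta_\xi R_T^\circ|^2\le\bar sp=o(n)$.

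Write $R_T^\chi$ for the common part of $R_T^\circ$. The idiosyncratic part has covariance at most $\bar sI$, so
\[
\E|\chi^\circ_{T+h}-\beta_\chi R_T^\circ|^2\le(\bar s+\ell^{-1})\min_\beta\big\{\E|\chi^\circ_{T+h}-\beta R_T^\chi|^2+\|\beta\|_F^2\big\}=(\bar s+\ell^{-1})\,nV_L^+(H).
\]
Now average over $Q$. By \eqref{HV} and $V_L^+\le C$, we get $n^{-1}\E|y-\chi_{T+h}|^2\le V(\gd(G))+o(1)$.

(5) \emph{The sample regression.} Still given $Q$, let $\Sigma_R=\Var(R_t^\circ)+\ell^{-1}I$ and $\widetilde R_t=\Sigma_R^{-1/2}R_t$. Then $\widehat\beta R_T=\widehat N\widehat M^{-1}\widetilde R_T$, where
\[
\widehat M=\frac1{|I_3|}\sum_{t\in I_3}\widetilde R_t\widetilde R_t'+\ell^{-1}\Sigma_R^{-1},\qquad\widehat N=\frac1{|I_3|}\sum_{t\in I_3}X_{t+h}\widetilde R_t' .
\]
For the truncated data, these matrices have expectations $I$ and $N_0$, with $\|N_0\|_F^2\le Cn$ and $y=N_0\widetilde R_T^\circ$. The entries of $\widetilde R^\circ_t$ have variance at most one. Truncation has a negligible effect, because $\|\Sigma_R^{-1}\|\le\ell$.

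By \eqref{mom} and Markov's inequality, outside an event of probability $O(T^{-1/4})$, uniformly in $Q$,
\[
\|\widehat M-I\|_F\le T^{-1/3},\quad\|\widehat N-N_0\|_F\le\sqrt n\,T^{-1/3},\quad|\widetilde R_T|\le T^{1/6},\quad|\widetilde R_T-\widetilde R_T^\circ|\le T^{-1}.
\]
These inequalities imply $|\widehat\beta R_T-y|\le C\sqrt n\,T^{-1/6}$. The map $\clip$ is $1$-Lipschitz and bounded by $\ell\sqrt n$, and $\E|y|^4\le Cn^2$. Therefore
\begin{equation}\label{close}
n^{-1}\E|\widehat\chi-y|^2\le C\big(T^{-1/3}+\ell^2T^{-1/4}+\ell^{-2}\big)\to0 .
\end{equation}
Together with (4), this proves (i).\hfill$\square$

\subsection{Proof of Theorem 1(ii) and (iii)}

By (i), only the lower bound in (ii) remains. Take Gaussian shocks, i.i.d.\ $N(0,I_n)$ noise, and loadings rotated by a Haar matrix $O$. We keep the symbol $B$ for the rotated loadings; $G$ is unchanged. We bound the Bayes risk from below.

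(1) \emph{Reduction to the truncated model.} Clipping both the forecast and the target cannot increase the loss. It moves the target by $o(n)$ in mean square, because $\E|\chi_{T+h}|^4\le Cn^2$. The clipped loss is at most $4\ell^2n$. The Kullback--Leibler divergence between the laws of $(O,u,X_1,\ldots,X_T)$ in the original and truncated models is $\frac12\sum_t\E|\chi_t-\chi_t^\circ|^2$, which is negligible. By Pinsker's inequality, it suffices to treat the truncated model.

(2) \emph{Extra information.} Reveal the shocks $u_s$, $s\le T-L$, and put $F=(f_1,\ldots,f_{T-L})$. The observations up to $T-L$ then have the sufficient statistic
\[
\widehat B=(X_1,\ldots,X_{T-L})F'(FF')^{-1}=B+\Delta .
\]
Given $F$ and $O$, the rows of $\Delta$ are i.i.d.\ $N(0,(FF')^{-1})$. Thus $\Delta'\Delta=\gamma(I+o_P(1))$ and $\|U'\Delta\|=O_P(\sqrt{d/T})$.

Let $P$ project on the range of $\widehat B$, and reveal $PB$ as well. Let $\mathcal G$ be generated by the revealed quantities and by $X_1,\ldots,X_{T-L}$. Put $H=B'PB$ and $D=G-H$; both are $\mathcal G$-measurable.

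Given $F$, the likelihood of the old observations is proportional, as a function of $O$, to $\exp\tr(B'\widehat BFF')$. This depends on $B$ only through $PB$. Hence, given $\mathcal G$, the matrix $(I-P)B$ has Gram matrix $D$ and is uniformly rotated in the $(n-d)$-dimensional range of $I-P$.

From $(I-P)B=-(I-P)\Delta$ we get $\|D\|\le\|\Delta\|^2$ and $Dx=-\Delta'Bx+\Delta'PBx$. When $\|\Delta\|^2\le2\gamma$ and $\|U'\Delta\|\le T^{-1/3}$, it follows that
\[
|Dx|^2\le2T^{-2/3}\big(x'Hx+2\gamma|x|^2\big)+4\gamma\,x'Hx .
\]
Let $F_*=(f_{T-L+1},\ldots,f_T)$, so that $\E\|F_*\|_F^2=dL$. By the preceding bounds, Lemma~\ref{L3}(ii), and Markov's inequality, there is an event in $\mathcal G$, of probability tending to one, on which
\begin{equation}\label{good}
\begin{gathered}
H\le(1+o(1))\gd(G)+T^{-1/3}I,\qquad\|D\|\le2\gamma,\\
D^2\le6nT^{-2/3}(H+I),\qquad\E[\|F_*\|_F^2\mid\mathcal G]\le\ell dL .
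\end{gathered}
\end{equation}
We condition on $\mathcal G$ and work on this event.

(3) \emph{Information on the recent shocks.} The vector $u_*=(u_s)_{T-L<s\le T+h}$ is standard Gaussian and independent of $(\mathcal G,O)$. Given $u_*$, the matrix $X_*=(X_{T-L+1},\ldots,X_T)$ splits into two independent parts. The part $PX_*$ is Gaussian with mean $PBF_*$. The part $(I-P)X_*$ is as in Lemma~\ref{L4}, with $p=n-d$ and $\Omega=F_*'DF_*$.

A perturbation of $u_*$ induces a perturbation $\dot F$ of $F_*$, and $\|\dot\Omega\|_F\le2\|F_*\|_F\|D\dot F\|_F$. By \eqref{good}, for large $T$, the Fisher information in this direction, averaged over $u_*$, is at most
\[
\tr(\dot F'H\dot F)+\frac{4\ell dL}{n-d-L}\tr(\dot F'D^2\dot F)\le\tr(\dot F'H_*\dot F),\qquad H_*:=H+T^{-1/2}(H+I).
\]
The right-hand side is the information on $u_*$ in the surrogate with matrix $H_*$ and known old shocks.

We use the van Trees inequality (Gill and Levit, 1995). For a standard Gaussian prior and a smooth likelihood with finite average information matrix $\bar J$, it states that the error second-moment matrix of every estimator is at least $(I+\bar J)^{-1}$. Since $f_{T+h}$ is a subvector of $u_*$,
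\[
\E[\Cov(f_{T+h}\mid\mathcal G,X_*)\mid\mathcal G]\ge\Sigma_L^-(H_*).
\]

(4) \emph{Conclusion.} The matrix $PB$ is known given $\mathcal G$. So every forecast satisfies
\[
\E[|\widetilde\chi-\chi_{T+h}|^2\mid\mathcal G]\ge\E[|P\widetilde\chi-PBf_{T+h}|^2\mid\mathcal G]\ge\tr[H\Sigma_L^-(H_*)]\ge nV_L^-(H_*)-2\gamma d .
\]
Here $\gamma d/n=d/T\to0$. By \eqref{good} and Lemmas~\ref{L1} and~\ref{L2}, $V_L^-(H_*)\ge V(\gd(G))-o(1)$. The loss is nonnegative off the event \eqref{good}, so (ii) follows.

For (iii), return to a general panel and to the variable $y$ of the previous subsection. Given $Q$, this variable is linear in $R_T^\circ$, so $|\E[y'\xi^\circ_{T+h}]|\le(\bar sp)^{1/2}(Cn)^{1/2}=o(n)$. With \eqref{close} and $\E[\chi_{T+h}'\xi_{T+h}]=0$, this gives the stated identity. By (d), $n^{-1}\E|\xi_T|^2\le1$. In the Gaussian model used for the lower bound, $\xi_{T+h}$ is independent of the data and of $\chi_{T+h}$, and adds exactly one to the risk.\hfill$\square$

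\subsection{Proof of Theorem 2}

Here $m=m_0$ and $d=qm_0$ are fixed, and no truncation is needed. Put $P=Q_0Q_0'$ and $H=B'PB$.

(1) \emph{Reduction.} We shall prove that, for $d\le k_0=o(T)$,
\begin{equation}\label{bbp}
\|H-\gs(G)\|\to0\quad\text{in probability}.
\end{equation}
Suppose this is done. If the shocks up to $T_0$ are revealed, the remaining data of a static forecaster form a Gaussian surrogate with matrix $H$. The conditional risk is thus at least $V^-_{T-T_0}(H)\ge V_L^-(H)$. Conversely, the last $L$ observations involve only innovations after $T_0$, so the static forecaster who knows $B$ achieves $V_L^+(H)$.

Since $G-(1+\gamma)I\le\gs(G)\le G$, Lemmas~\ref{L1} and~\ref{L2} and bounded convergence give the theorem. Using fewer components cannot lower the risk.

To prove \eqref{bbp}, it suffices to work along subsequences on which $(I+G)^{-1}$ converges to some $\Lambda$, with $0\le\Lambda\le I$. In the limits below, $\gamma$ stands for the limit of $n/T$.

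(2) \emph{The resolvent.} Write $B=UG^{1/2}$, where $U$ has $d$ orthonormal columns (complete the basis if $G$ is singular). Let $\widehat\Gamma=T_0^{-1}\sum_{t\le T_0}X_tX_t'$. In an orthonormal basis extending $U$, the data up to $T_0$ form two independent blocks. The first is $\mathcal X_1=G^{1/2}F+\mathcal E_1$. The second, $\mathcal X_2$, is pure noise.

Write $\mathcal X_1=\sqrt{T_0}\,(I+G)^{1/2}\Theta$. The matrix $(I+G)^{-1/2}(G^{1/2},I)$ has orthonormal rows, so $\Theta\Theta'\to I$ in probability. With $W=\mathcal X_2'\mathcal X_2/T_0$ and ${\rm Im}\,z>0$, the Schur complement formula gives
\begin{equation}\label{res}
(I+G)^{1/2}U'(\widehat\Gamma-z)^{-1}U(I+G)^{1/2}=-z^{-1}\big[(I+G)^{-1}+\Theta(W-z)^{-1}\Theta'\big]^{-1}.
\end{equation}

We use the following standard facts (Bai and Silverstein, 2010). The spectral distribution of $W$ converges to a Marchenko--Pastur law with upper edge $b=(1+\sqrt\gamma)^2$, and $\|W\|\to b$. The Stieltjes transform $s$ of the limit solves $z=-1/s+\gamma/(1+s)$. It maps $(b,\infty)$ increasingly onto $(-1/(1+\sqrt\gamma),0)$ and has a square-root singularity at $b$.

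The matrix $W$ is orthogonally invariant and independent of $\Theta$. Hence $\Theta(W-z)^{-1}\Theta'\to s(z)I$, and \eqref{res} tends to $-z^{-1}(\Lambda+s(z)I)^{-1}$, in probability. The left-hand side of \eqref{res} is the Stieltjes transform of a positive matrix-valued measure $\mu_T$ on $[0,\infty)$. Convergence of the transforms implies vague convergence of $\mu_T$ to the measure $\mu$ of the limit.

(3) \emph{The mass of the bulk.} Consider an eigenvalue $\kappa=1/(1+\lambda)>0$ of $\Lambda$. The measure with transform $-1/(z(\kappa+s(z)))$ has total mass $1+\lambda$. It has no atom at $b$, by the square-root behavior of $s$. It charges $(b,\infty)$ only if $s(z_0)=-\kappa$ for some $z_0>b$, that is, only if $\lambda>\sqrt\gamma$. In that case it has there a single atom, at $z_0=(1+\lambda)(1+\gamma/\lambda)$, with mass
\[
\frac1{z_0s'(z_0)}=\frac{\kappa^{-2}-\gamma(1-\kappa)^{-2}}{z_0}=(1+\lambda)\frac{\lambda^2-\gamma}{\lambda(\lambda+\gamma)} .
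\]
In all cases, $1-\kappa$ times the mass of $[0,b]$ equals $\lambda-\gs(\lambda)$.

As $\kappa\downarrow0$, the transforms converge, the atom escapes to infinity, and $\lambda-\gs(\lambda)\to\gamma$. So the identity extends continuously to $\kappa=0$.

(4) \emph{Conclusion.} By interlacing with the noise block, and since $d\le k_0=o(T)$, the $k_0$th eigenvalue of $\widehat\Gamma$ is at least $b-o_P(1)$, and the $(k_0+1)$th is at most $b+o_P(1)$. For each $\varepsilon>0$, with probability tending to one,
\[
\mu_T([0,b-\varepsilon])\le(I+G)^{1/2}U'(I-P)U(I+G)^{1/2}\le\mu_T([0,b+\varepsilon]).
\]
As $\mu$ has no atom at $b$, the middle matrix converges to $\mu([0,b])$. Multiply it on both sides by $G^{1/2}(I+G)^{-1/2}$, which tends to $(I-\Lambda)^{1/2}$. The result is $G-H$. By (3), it has the same limit as $G-\gs(G)$. This proves \eqref{bbp}.\hfill$\square$

\end{document}
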